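\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\I}{Isom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}_2(\R)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

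\title[Isometry groups via a half-turn]{Isometry groups of
three-dimensional non-unimodular Lie groups via a half-turn}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the classification of the isometry groups of
left invariant metrics on simply connected, non-unimodular Lie groups of
dimension three. It rests on a half-turn which is an isometry of every
such metric, and it uses neither normal forms for the metrics nor the
Ricci tensor. All connected components are determined. The index of
symmetry is obtained as an application.
\end{abstract}

\maketitle

\section{Introduction}

Every isometry of a left invariant metric $g$ on a Lie group $G$ is a
left translation composed with an isometry fixing the identity. So the
main step in finding the isometry group $\I(G,g)$ is to find the isotropy
group $K$. The isometric automorphisms belong to $K$ and are given by
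linear algebra. The difficulty is to decide whether $K$ contains anything
else, and this is usually done by computing curvature.

We consider simply connected, non-unimodular groups of dimension $3$; for
the unimodular ones see \cite{HL12}. Cosgaya and Reggiani \cite{CR}
solved this case by going through the list of metrics of Ha and Lee
\cite{HL09}. They compute the Ricci tensor family by family, and they
obtain an exceptional Killing field from a theorem of Singer, after a
computer-verified calculation with $\nabla R$ and $\nabla^2R$. Other
approaches are available. Biggs \cite{B} had determined the isometry
group of each normalized metric on a simply connected $3$-dimensional Lie
group. Chaib, Ferreira and Zeghib \cite{CFZ} find the dimension of
$\I(G,g)$, also in Lorentzian signature, by examining the
$4$-dimensional Lie algebras that contain the Lie algebra of $G$. The
shortest route known to us comes from Milnor \cite{Mi} and Meeks and
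P\'erez \cite{MP}, and is summarized in \cite[\S2.2]{DFO}. One brings the
brackets to a two-parameter normal form, computes the connection and the
Ricci eigenvalues, and finds the parameters for which two eigenvalues
coincide. The corresponding metrics are then recognized as the hyperbolic
space and certain spaces $\mathbb E(\kappa,\tau)$, whose isometry groups
are known separately.

In this article the normal form and the Ricci calculation are replaced by
one geometric observation (Lemma~\ref{lem:axis}). The group is a
semidirect product $\R^2\rtimes_A\R$, and the half-turn
$(p,t)\mapsto(-p,t)$ is always an isometry. If $K$ is one-dimensional,
the half-turn must preserve its axis, which is therefore vertical or
horizontal. A vertical axis would force the metric to be hyperbolic, and
a horizontal axis must be the kernel of $A$. This shows that $K$ is
generically finite, and it also identifies all the isometries when $A$ is
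singular. The only curvature calculation is the single line
\eqref{eq:sec}. Beyond basic Lie theory and Riemannian geometry, we use
only the Myers--Steenrod theorem and the isometry groups of the
hyperbolic spaces $H^2$ and $H^3$.

The ingredients are classical. The unimodular kernel is taken from
\cite{Mi}, and the semidirect product model and its half-turn appear in
\cite{MP}. Sorting by $\dim K$ and studying the vector field along the
axis is Thurston's method for classifying the eight geometries
\cite[\S3.8]{T}. Lifting isometries from $H^2$ is the usual description
of the geometry of $\SLt$ \cite[\S4]{S}, and the passage from finite
isotropy to automorphisms is standard \cite{HL12}. Our contribution is to
use the half-turn to locate the axis, and the proof that results.

The classification is stated in Theorems \ref{thm:scalar},
\ref{thm:singular} and \ref{thm:generic}, and in the notation of
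\cite{CR} in Corollary~\ref{cor:list}. It corrects the statements of
\cite{CR} in one respect: several groups given there are only the
identity components of the full isometry groups
(Remark~\ref{rem:compare}). In the last section we recover the index of
symmetry, first computed in \cite{CR,Ma}.

\section{Preliminaries}

\subsection{Non-unimodular metric Lie algebras of dimension $3$}

Throughout, $G$ is a simply connected, non-unimodular Lie group of
dimension $3$ with a left invariant metric $g=\langle\cdot,\cdot\rangle$.
Elements of its Lie algebra $\fg=T_eG$ are regarded as left invariant
vector fields.

The kernel $\fu$ of the nonzero linear form $X\mapsto\tr\ad_X$ is a plane
containing $[\fg,\fg]$. It is abelian: if $u,v$ is a basis of $\fu$ and
$[u,v]=\alpha u+\beta v$, then $\beta=\tr\ad_u=0$ and
$\alpha=-\tr\ad_v=0$. Let $N$ be the unit normal to $\fu$ with
$\tr\ad_N>0$, and write
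\[
A=\ad_N|_{\fu}=S+W,\qquad a=\tr A=\tr S>0,
\]
with $S$ symmetric and $W$ skew-symmetric. Then $G$ is $\fu\times\R$ with
the product and metric
\begin{equation}\label{eq:model}
(p,t)(p',t')=(p+e^{tA}p',\,t+t'),\qquad g=|e^{-tA}dp|^2+dt^2 .
\end{equation}
An isometric automorphism preserves the form $\tr\ad$, hence also $\fu$
and $N$. So the isometric automorphisms are the maps
\begin{equation}\label{eq:aut}
(p,t)\mapsto(Qp,t),\qquad Q\in\OO(\fu),\quad QA=AQ .
\end{equation}
Taking $Q=-\id$ gives the \emph{half-turn} $\rho(p,t)=(-p,t)$.

Left invariant fields have constant length, so the Lie derivative of $g$
satisfies
\begin{equation}\label{eq:lie}
(\mathcal L_\xi g)(X,X)=-2\langle[\xi,X],X\rangle,\qquad \xi,X\in\fg .
\end{equation}
Since $N=\partial_t$ is the gradient of $t$, the tensor $\nabla N$ is
symmetric and equals $\frac12\mathcal L_Ng$. Thus
\begin{equation}\label{eq:shape}
\nabla_NN=0,\qquad \nabla_uN=-Su\quad(u\in\fu).
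\end{equation}

\subsection{The isotropy group}

By the Myers--Steenrod theorem \cite{MS}, $\I(G,g)$ is a Lie group acting
smoothly on $G$, and the isotropy group $K$ of $e$ is compact. Taking
differentials at $e$ embeds $K$ in $\OO(\fg)\simeq\OO(3)$. We identify
$G$ with the group of left translations $L_m$, so that
$\I(G,g)=G\cdot K$ has dimension $3+\dim K$. The Lie algebra
$\mathfrak{so}(3)\simeq(\R^3,\times)$ has no subalgebra of dimension $2$.
Hence, if $K$ is infinite, its identity component $K_0$ is either
$\SO(\fg)$ or the group of rotations about a line.

\section{The full isometry groups}

We distinguish three cases: $S$ is scalar, $A$ is singular, or neither.
The first two exclude each other, since $S=\frac a2\id$ gives
$\langle Au,u\rangle=\frac a2|u|^2$. The following lemma is the heart of
the proof.

\begin{lemma}\label{lem:axis}
Suppose that $S$ is not scalar and $K$ is infinite. Then there is a unit
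vector $\xi\in\fu$ with $A\xi=0$, and every isometry of $(G,g)$ maps the
vector field $\xi$ to $\pm\xi$.
\end{lemma}

\begin{proof}
If $u\in\fu$ is a unit vector with $Su=\sigma u$, then \eqref{eq:shape}
gives
\begin{equation}\label{eq:sec}
\langle R(u,N)N,u\rangle
=\langle-\nabla_N\nabla_uN+\nabla_{Au}N,u\rangle
=\sigma\langle\nabla_Nu,u\rangle-\langle Au,Su\rangle=-\sigma^2 .
\end{equation}
The eigenvalues of $S$ have nonzero sum and nonzero difference, so their
squares differ. Thus the sectional curvature at $e$ is not constant, and
$K_0\ne\SO(\fg)$.

So $K_0$ is the group of rotations about a unit vector $\xi\in\fg$. The
connected isotropy group of any $m\in G$ is $L_mK_0L_m^{-1}$, and its
axis is $\R\xi_m$. Hence the line field $\R\xi$ depends only on the
metric, and every isometry maps the field $\xi$ to $\pm\xi$. In
particular $K_0$ preserves $\xi$ and $\mathcal L_\xi g$. By
\eqref{eq:lie}, the quadratic form
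\[
q(X)=\langle[\xi,X],X\rangle
\]
on $\fg$ is invariant under the rotations about $\xi$.

The half-turn also maps $\xi$ to $\pm\xi$, so $\xi=\pm N$ or $\xi\in\fu$.
In the first case $\langle Su,u\rangle=\pm q(u)$ is invariant under the
rotations of $\fu$, so $S$ is scalar, contrary to the hypothesis. Hence
$\xi\in\fu$. Now $q$ vanishes on the abelian plane $\fu$, and the
rotations of this plane about $\xi$ sweep out $\fg$. Therefore $q=0$, and
$|A\xi|^2=-q(N+A\xi)=0$.
\end{proof}

\subsection{The case of scalar $S$}

We denote by $\OO^+(n,1)=\I(H^n)$ the subgroup of $\OO(n,1)$ that
preserves each sheet of the hyperboloid.

\begin{theorem}\label{thm:scalar}
If $S$ is scalar, then $(G,g)$ is isometric to the hyperbolic space of
curvature $-a^2/4$, and $\I(G,g)\simeq\OO^+(3,1)$.
\end{theorem}

\begin{proof}
Put $\sigma=a/2$ and $y=e^{\sigma t}/\sigma$. Since
$e^{-tA}=e^{-\sigma t}e^{-tW}$ and $e^{-tW}$ is orthogonal,
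\eqref{eq:model} becomes $g=(|dp|^2+dy^2)/(\sigma y)^2$.
\end{proof}

\subsection{The case of singular $A$}

Here the eigenvalues of $A$ are $0$ and $a$. Choose eigenvectors with
$Az=0$ and $Av=av$, scaled so that
\[
v=v'+\tau z,\qquad v'\perp z,\qquad |v'|=|z|=1/a
\]
for some $\tau\in\R$. Then $\tau=0$ if and only if $A$ is symmetric, that
is, $W=0$. Write $p=xv+\theta z$, $y=e^{at}$ and $w=x+iy$. This
identifies $G$ with $H^2\times\R$, where $H^2$ is the upper half-plane,
and $e$ with $(i,0)$. As $e^{-tA}dp=v\,dx/y+z\,d\theta$, we get
\begin{equation}\label{eq:bundle}
a^2g=\frac{dx^2+dy^2}{y^2}+\eta^2,\qquad
\eta=d\theta+\tau\omega,\qquad \omega=\frac{dx}{y}.
\end{equation}
The half-turn is $\rho(w,\theta)=(-\bar w,-\theta)$. Let $\Gamma$ be the
set of maps
\begin{equation}\label{eq:lifts}
(w,\theta)\mapsto\bigl(f(w),\,\theta+\tau\arg f'(w)+s\bigr),\qquad
f\in\PSL_2(\R),\quad s\in\R,
\end{equation}
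where $\arg f'$ is any continuous branch. It is a group by the chain
rule. The pairs $(f,\arg f')$ form the universal covering group $\SLt$ of
$\PSL_2(\R)$. So for $\tau\ne0$ we have $\Gamma\simeq(\SLt\times\R)/\Z$,
where $\Z$ is generated by $((\id,2\pi),-2\pi\tau)$.

\begin{theorem}\label{thm:singular}
Suppose that $\det A=0$.
\begin{enumerate}
\item If $W=0$, then $(G,g)$ is homothetic to the Riemannian product
$H^2\times\R$, and
\[
\I(G,g)=\I(H^2)\times\I(\R)\simeq\SO(2,1)\times\E(1).
\]
\item If $W\ne0$, then $K\simeq\OO(2)$ and
\[
\I(G,g)=\Gamma\rtimes\langle\rho\rangle
\simeq\bigl((\SLt\times\R)/\Z\bigr)\rtimes\Z_2 .
\]
The identity component is $\Gamma=G\cdot\SO(2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\omega=-{*}\,d\log y$, where $*dx=dy$ and $*dy=-dx$. Every
$f\in\PSL_2(\R)$ is holomorphic and satisfies
$\operatorname{Im}f=y|f'|$, so the Cauchy--Riemann equations give
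\[
f^*\omega=\omega-{*}\,d\log|f'|=\omega-d\arg f'.
\]
Hence the maps \eqref{eq:lifts} preserve $\eta$ and are isometries. Since
$\rho$ covers a reflection, every isometry of $H^2$ has a lift in
$\Gamma\cup\rho\Gamma$. If it fixes $i$, we can adjust $s$ so that the
lift fixes $e$. Thus $K$ is infinite.

Let $\varphi$ be any isometry. The left invariant field $z$ is
$\partial_\theta$, so Lemma~\ref{lem:axis} gives
$\varphi_*\partial_\theta=\varepsilon\partial_\theta$ with
$\varepsilon=\pm1$. Since $\eta=a^2g(\partial_\theta,\cdot)$, also
$\varphi^*\eta=\varepsilon\eta$. By \eqref{eq:bundle},
\[
\varphi(w,\theta)=\bigl(f(w),\,\varepsilon\theta+\psi(w)\bigr)
\]
for an isometry $f$ of $H^2$ and a function $\psi$. After composing with
a lift of $f^{-1}$, we may assume that $f=\id$. The equation
$\varphi^*\eta=\varepsilon\eta$ then reads
$d\psi=(\varepsilon-1)\tau\omega$. As $\omega$ is not closed, it holds
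exactly when $(\varepsilon-1)\tau=0$ and $\psi$ is constant.

If $\tau=0$, this gives $\I(G,g)=\I(H^2)\times\I(\R)$. Here
$\I(\R)=\E(1)$, and $B\mapsto(\det B)B$ is an isomorphism from
$\OO^+(2,1)$ to $\SO(2,1)$. If $\tau\neq0$, it gives
$\I(G,g)=\Gamma\cup\rho\Gamma$, where the connected group $\Gamma$
consists of the isometries that preserve the orientation of $H^2$. Each
isometry of $H^2$ fixing $i$ then has exactly one lift fixing $e$, so
$K\simeq\OO(2)$.
\end{proof}

\subsection{The generic case}

\begin{theorem}\label{thm:generic}
If $S$ is not scalar and $\det A\ne0$, then every isometry fixing $e$ is
an automorphism, and
\[
\I(G,g)\simeq
\begin{cases}
G\rtimes(\Z_2\times\Z_2)&\text{if }W=0,\\
G\rtimes\Z_2&\text{if }W\ne0.
\end{cases}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:axis}, $K$ is finite. So $G$ is the identity component
of $\I(G,g)$, and is normal. For $k\in K$, the left translation
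$kL_mk^{-1}$ sends $e$ to $k(m)$, so it equals $L_{k(m)}$. This says that
$k$ is an automorphism. Thus $K$ is the group \eqref{eq:aut}. An
orthogonal map commutes with $A$ if and only if it commutes with both $S$
and $W$. Those commuting with $S$ are $\pm\id$ and the reflections in the
two eigenlines of $S$. A reflection of the plane $\fu$ conjugates $W$ to
$-W$, so these two occur exactly when $W=0$.
\end{proof}

This completes the classification.

\subsection{The metrics of Ha and Lee}

We now translate the result into the notation of \cite{CR}. The Lie
algebras of the groups $G_I$ and $G_c$, $c\in\R$, have a basis
$e_0,e_1,e_2$ with $[e_0,e_1]=0$ and
\begin{align*}
[e_2,e_0]&=e_0, & [e_2,e_1]&=e_1 &&\text{for }G_I,\\
[e_2,e_0]&=e_1, & [e_2,e_1]&=-ce_0+2e_1 &&\text{for }G_c.
\end{align*}
In the metrics of Ha and Lee, $e_2$ is orthogonal to
$\fu=\R e_0+\R e_1$ and $|e_2|^2=\nu>0$. Thus $N=e_2/\sqrt\nu$ and
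$a=2/\sqrt\nu$. For $G_c$, Table~\ref{tab:metrics} lists the Gram matrix
$h=(h_{jk})$ of $e_0,e_1$, together with the number
\[
\delta=\langle[e_2,e_0],e_1\rangle-\langle e_0,[e_2,e_1]\rangle
=c\,h_{00}-2h_{01}+h_{11}.
\]

\begin{table}[ht]
\caption{The metrics of \cite{HL09} on $G_c$, named as in \cite{CR}.}
\label{tab:metrics}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
Group & Metric & $(h_{00},h_{01},h_{11})$ & Range & $\delta$\\
\hline\hline
$c<0$ & $g_{\mu,\nu}$ & $(1,0,\mu)$ & $0<\mu\le|c|$ & $c+\mu$\\ \hline
$c=0$ & $g_{\mu,\nu}$ & $(1,0,\mu)$ & $0<\mu$ & $\mu$\\ \hline
$c=0$ & $g_\nu$ & $(1,\frac12,1)$ & & $0$\\ \hline
$0<c<1$ & $g_{\mu,\nu}$ &
$\frac1{2(1-c)}\bigl(\frac{2-c-c\mu}{c^2},\frac{1-\mu}{c},1-\mu\bigr)$ &
$0\le\mu<1$ & $\mu/c$\\ \hline
$c=1$ & $g_{\mu,\nu}$ & $(1,0,\mu)$ & $0<\mu\le1$ & $1+\mu$\\ \hline
$c=1$ & $g'_{\lambda,\nu}$ & $(1,\lambda,1)$ & $0<\lambda<1$ &
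$2-2\lambda$\\ \hline
$c>1$ & $g_{\mu,\nu}$ & $(1,1,\mu)$ & $1<\mu\le c$ & $c+\mu-2$\\ \hline
\end{tabular}
\end{table}

\begin{corollary}\label{cor:list}
The full isometry group is
\begin{enumerate}
\item $\OO^+(3,1)$ for every left invariant metric on $G_I$, and for
$(G_c,g_{c,\nu})$ with $c>1$;
\item $\SO(2,1)\times\E(1)$ for $(G_0,g_\nu)$;
\item\label{it:bundle} $(G_0\cdot\SO(2))\rtimes\Z_2$, as in
Theorem~\ref{thm:singular}, for $(G_0,g_{\mu,\nu})$;
\item $G_c\rtimes(\Z_2\times\Z_2)$ for $g_{|c|,\nu}$ with $c<0$, and for
$g_{0,\nu}$ with $0<c<1$;
\item $G_c\rtimes\Z_2$ for all other metrics in Table~\ref{tab:metrics}.
\end{enumerate}
In case \eqref{it:bundle}, the right invariant fields $r_0,r_1,r_2$ with
values $e_0,e_1,e_2$ at $e$ and a generator $Y$ of the isotropy algebra
form a basis of the Killing fields, with
\begin{align*}
[r_0,r_1]&=0, & [r_0,r_2]&=r_1, & [r_1,r_2]&=2r_1,\\
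[r_0,Y]&=r_2, & [r_1,Y]&=2r_2, &
[r_2,Y]&=-\nu r_0-\tfrac{2\nu}{\mu}r_1+2Y .
\end{align*}
\end{corollary}

\begin{proof}
On $G_I$ the map $A$ is scalar for every metric. On $G_c$ we have
$\det A=c/\nu$, and $W=0$ if and only if $\delta=0$. Moreover, $S$ is
scalar if and only if $\ad_{e_2}-\id$ is skew-symmetric on $\fu$, that
is, $h_{01}=h_{00}$ and $h_{11}=c\,h_{00}$. As $\det h>0$, this requires
$c>1$, and then it means $\mu=c$. The list now follows from the three
theorems.

The first row of brackets is that of $\fg$ with the sign reversed. For
the second row, note that
\[
De_0=e_2,\qquad De_1=2e_2,\qquad De_2=-\nu e_0-\tfrac{2\nu}{\mu}e_1
\]
defines a skew-symmetric map which annihilates the axis
$\ker A=\R(2e_0-e_1)$. So $D$ generates $K_0$. The Killing field $Y$ with
$Y_e=0$ and $(\nabla Y)_e=D$ satisfies $[r_j,Y]_e=De_j$, which gives
$[r_j,Y]$ up to a multiple of $Y$. That multiple is fixed by the equation
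$\tr\ad_{r_j}=0$, which holds because the Killing algebra is
$\mathfrak{sl}_2(\R)\oplus\R$.
\end{proof}

\begin{remark}\label{rem:compare}
Corollary~\ref{cor:list} gives Theorems 3.1, 3.3 and 3.5--3.8 of
\cite{CR}, with their component groups corrected. (We refer to the arXiv
version.) The groups $G_c$ and $G_0\cdot\SO(2)$ stated there are the
identity components; they are never the full groups, since they do not
contain $\rho$. The group $\SO(3,1)$ should be read as $\OO^+(3,1)$,
which has the same identity component.

Also, replacing $\theta$ by $\tau\theta$ removes $\tau\ne0$ from
\eqref{eq:lifts} and leaves $\rho$ unchanged. So the groups
$\I(G_0,g_{\mu,\nu})$ are all isomorphic, contrary to
\cite[Remark~3.4]{CR}. The eigenvalues of the Killing form compared there
depend on the choice of basis.
\end{remark}

\section{The index of symmetry}

Let $\fs\subset\fg$ be the space of values at $e$ of the Killing fields
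whose covariant derivative vanishes at $e$. Its dimension is the
\emph{index of symmetry} of $(G,g)$, and its left translates form the
distribution of symmetry. For the symmetric spaces $H^3$ and
$H^2\times\R$ we have $\fs=\fg$. The remaining metrics are covered by the
next result.

\begin{theorem}[{cf.\ \cite{CR,Ma}}]
If $\det A=0$ and $W\ne0$, then $\fs=\ker A$. In the case of
Theorem~\ref{thm:generic}, $\fs=\R N$ if $W=0$ and $\fs=\ker S$ if
$W\ne0$.
\end{theorem}

\begin{proof}
Right and left invariant fields commute. So the covariant derivative at
$e$ of the right invariant field with value $X$ is the skew-symmetric map
$\nabla_X\colon\fg\to\fg$. Hence $X\in\fs$ if and only if $\nabla_X$ lies
in the Lie algebra $\fk$ of $K$. For $X=u+sN$ with $u\in\fu$, and for
$v\in\fu$, equation \eqref{eq:shape} and the Koszul formula give
\[
\nabla_XN=-Su,\qquad \nabla_Xv=\langle u,Sv\rangle N+sWv .
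\]
In the generic case $\fk=0$, so the condition is $Su=0$ and $sW=0$. This
proves the second claim, since $S=A$ is invertible when $W=0$. In the
singular case $\fk$ consists of the skew-symmetric maps annihilating
$\ker A=\R z$, so the condition is $\nabla_Xz=0$. As $Sz=-Wz$ is nonzero
and orthogonal to $z$, this means $s=0$ and $u\in\R z$.
\end{proof}

\begin{remark}
We have $\det A=\det S+\det W$ and $\nu\det W=\delta^2/(4\det h)$. So $S$
is singular if and only if $\delta^2=4c\det h$. For $c\ne0$, the
solutions in Table~\ref{tab:metrics} are the metrics $g_{\mu,\nu}$ with
$\mu=\sqrt c$ for $0<c\le1$, and with $\mu=1+(\sqrt c-1)^2$ for $c>1$.
These metrics and those in items (3) and (4) of
Corollary~\ref{cor:list} have index $1$. The metrics in items (1) and (2)
have index $3$, and all others have index $0$. This agrees with
\cite[Table~2]{CR}, from which the theorem on the singularities of the
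moduli space is read off in \cite[\S4.1]{CR}.
\end{remark}

\begin{thebibliography}{DFO25}

\bibitem[Big17]{B}
R.~Biggs, \emph{Isometries of Riemannian and sub-Riemannian structures on
three-dimensional Lie groups}, Commun. Math. \textbf{25} (2017), 99--135.

\bibitem[CFZ25]{CFZ}
S.~Chaib, A.~C. Ferreira and A.~Zeghib, \emph{Isometries of 3-dimensional
semi-Riemannian Lie groups}, arXiv:2502.17193.

\bibitem[CR21]{CR}
A.~Cosgaya and S.~Reggiani, \emph{Isometry groups of three-dimensional
Lie groups}, arXiv:2105.08924; Ann. Global Anal. Geom. \textbf{61}
(2022), 831--845.

\bibitem[DFO25]{DFO}
M.~Dom\'inguez-V\'azquez, T.~A. Ferreira and T.~Otero, \emph{Polar
actions on homogeneous 3-spaces}, arXiv:2505.05898.

\bibitem[HL09]{HL09}
K.~Y. Ha and J.~B. Lee, \emph{Left invariant metrics and curvatures on
simply connected three-dimensional Lie groups}, Math. Nachr.
\textbf{282} (2009), 868--898.

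\bibitem[HL12]{HL12}
K.~Y. Ha and J.~B. Lee, \emph{The isometry groups of simply connected
3-dimensional unimodular Lie groups}, J. Geom. Phys. \textbf{62} (2012),
189--203.

\bibitem[May21]{Ma}
R.~May, \emph{The index of symmetry for a left-invariant metric on a
solvable three-dimensional Lie group}, arXiv:2103.15789.

\bibitem[MP12]{MP}
W.~H. Meeks III and J.~P\'erez, \emph{Constant mean curvature surfaces in
metric Lie groups}, Contemp. Math. \textbf{570} (2012), 25--110.

\bibitem[Mil76]{Mi}
J.~Milnor, \emph{Curvatures of left invariant metrics on Lie groups},
Adv. Math. \textbf{21} (1976), 293--329.

\bibitem[MS39]{MS}
S.~B. Myers and N.~E. Steenrod, \emph{The group of isometries of a
Riemannian manifold}, Ann. of Math. \textbf{40} (1939), 400--416.

\bibitem[Sco83]{S}
P.~Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc.
\textbf{15} (1983), 401--487.

\bibitem[Thu97]{T}
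W.~P. Thurston, \emph{Three-dimensional geometry and topology, Vol.~1},
Princeton University Press, 1997.

\end{thebibliography}

\end{document}
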